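# Local and Global Linear Convergence of Randomly Initialized Alternating Least Squares for Matrices of Any Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze alternating least squares (ALS) for recovering a rank-$r$ matrix from linear measurements. Its fast convergence from a random initial point has been known only for rank one and Gaussian measurements. First, we prove it for every rank and for every operator whose restricted isometry (RIP) constant is below a bound that does not depend on the matrix size $n$. Relative accuracy $\epsilon$ is reached in $O(\log n+\log(1/\epsilon))$ steps, without regularization, perturbation or sample splitting. The resulting Gaussian sample size is linear in $n$, which removes a factor $\log^4n$ already in rank one. Second, we show that for a generic operator with RIP constant below $1/2$, ALS converges linearly from almost every initial point, and that the constant $1/2$ cannot be increased. The proofs combine standard RIP estimates on the operator with a new comparison between a trajectory and its reflections.

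## 1 Introduction

The matrix sensing problem asks for an unknown matrix $M\in\mathbb R^{n_1\times n_2}$ of rank $r$, given a linear operator $\mathcal A:\mathbb R^{n_1\times n_2}\to\mathbb R^m$ and the vector $\mathcal A(M)$. It is a basic model for low-rank estimation in machine learning and signal processing (Recht, Fazel and Parrilo 2010). A standard formulation is
$$
\min_{U\in\mathbb R^{n_1\times r},\,V\in\mathbb R^{n_2\times r}}f(UV^T),\qquad f(X)=\tfrac12\|\mathcal A(X-M)\|^2. \tag{1}
$$
When one factor is fixed, (1) is a linear least-squares problem in the other. Starting from $U_0$, the ALS method solves these problems in turn:
$$
V_{t+1}\in\operatorname*{argmin}_Vf(U_tV^T)\quad(t\text{ even}),\qquad U_{t+1}\in\operatorname*{argmin}_Uf(UV_t^T)\quad(t\text{ odd}). \tag{2}
$$
If the minimizer is not unique, the one of least norm is taken. We write $X_{t+1}$ for the resulting product $U_tV_{t+1}^T$ or $U_{t+1}V_t^T$. Guarantees for (1) are usually stated in terms of the following quantity.

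**Definition 1** (Recht, Fazel and Parrilo 2010). The *RIP constant* $\delta_k$ of $\mathcal A$ is the least $\delta\ge0$ such that
$$
(1-\delta)\|K\|_F^2\le\|\mathcal A(K)\|^2\le(1+\delta)\|K\|_F^2
$$
for all $K$ of rank at most $k$.

Jain, Netrapalli and Sanghavi (2013) proved that ALS converges linearly under the RIP if $U_0$ comes from a spectral method. In practice, $U_0$ is often random. The best result for this case is due to Lee and Stöger (2023), who proved fast convergence for $r=1$ with $O(n\log^4n)$ Gaussian measurements, where $n=\max\{n_1,n_2\}$. They left higher ranks and structured measurements open. The difficulty is that a random $U_0$ has correlation of order $n^{-1/2}$ with the ground truth, while the RIP controls the error of a step only up to a constant. Their proof therefore relies on the independence of the Gaussian entries. In this paper, we settle the problem for all ranks, and we show that the RIP alone is enough.

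Our result for RIP constants below $1/2$ follows the two-stage plan that Bi, Zhang and Lavaei (2022) developed for gradient descent. They replace the unknown operator by the worst feasible point of a semidefinite program and bound that program by a dual certificate. This gives a Polyak–Łojasiewicz (PL) inequality near the ground truth and a strict saddle property away from it. We derive both properties on the rank-$r$ manifold from a standard RIP inequality. Their algorithm escapes saddle points by adding noise, whereas ALS adds none, so the global analysis also needs a way to exploit the randomness of $U_0$ at every later step.

### 1.1 Notations and Conventions

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\cdots$, and $\kappa=\sigma_1(M)/\sigma_r(M)$. Column and row spaces are denoted by $\operatorname{col}$ and $\operatorname{row}$. We put
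$$
\mathcal H=\mathcal A^*\mathcal A,\qquad G(X)=\mathcal H(M-X)=-\nabla f(X).
$$
If $X$ has rank $r$, then $P_U$ and $P_V$ are the orthogonal projectors onto $\operatorname{col}X$ and $\operatorname{row}X$, and
$$
\mathcal P_X(K)=K-(I-P_U)K(I-P_V)
$$
is the projection onto the tangent space of the manifold of rank-$r$ matrices. Such an $X$ is *critical* if $\mathcal P_X(G(X))=0$. The letters $c$ and $C$ denote positive absolute constants.

### 1.2 Summary of Main Contributions

In Section 3, we prove a PL inequality on the rank-$r$ manifold. It gives local linear convergence of ALS whenever $\delta_{2r}<1$, at a rate independent of $r$ and $\kappa$.

Section 4 contains the main result. If $U_0$ is Gaussian and
$$
\delta_{3r}\le\frac{c\,p}{\kappa\,r^{3/2}\sqrt{\log(2r\kappa/p)}},
$$
then, with probability at least $1-p$, ALS reaches relative error $\epsilon$ in $O(\log(n/p)+\log(1/\epsilon))$ steps. The operator is deterministic, and the probability is over $U_0$ only. For $r=1$, the condition $\delta_3\le1/24$ suffices for every $p$.

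We then determine how much restricted isometry is needed for convergence alone. For a generic operator, $\delta_{2r}<1/2$ implies linear convergence from almost every $U_0$. Hence $O(nr)$ Gaussian measurements suffice, whatever the condition number. Section 5 shows that the statement fails for every larger constant.

These results have two limitations. We do not claim that the dependence on $r$, $\kappa$ and $p$ in the main result is optimal. The result for $\delta_{2r}<1/2$ does not bound the time spent before the local region is reached.

### 1.3 Assumptions

**Assumption 1.** The measurements are exact, and the rank used in (2) is $r=\operatorname{rank}M$, with $1\le r<\min\{n_1,n_2\}$.

**Assumption 2.** The operator satisfies $\delta_{2r}<1$.

Under these assumptions, ALS is an iteration on subspaces. Let $\mathcal S_0=\operatorname{col}U_0$. For even $t$, the matrix $X_{t+1}$ is the unique minimizer of $f$ subject to $\operatorname{col}X\subseteq\mathcal S_t$, and $\mathcal S_{t+1}=\operatorname{row}X_{t+1}$. For odd $t$, rows and columns exchange roles. In particular, neither the scale of $U_0$ nor an orthonormalization of the factors affects $X_t$.

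## 2 Related Works

ALS was proposed for matrix recovery by Haldar and Hernando (2009). Table 1 compares the closest guarantees with ours. Zhao, Wang and Liu (2015) also treat arbitrary ranks, with a designed initial point. Chandrasekher, Lou and Pananjady (2022) give sharp predictions from a random initial point for a rank-one model with fresh samples in each iteration.

| Paper | Rank | Initial point | Assumption | Gaussian sample size | Steps |
|---|---|---|---|---|---|
| Jain et al. (2013) | any | spectral | $\delta_{2r}<1/(100\kappa^2r)$ | $nr^3\kappa^4$ | $\log(1/\epsilon)$ |
| Lee and Stöger (2023) | 1 | random | Gaussian operator | $n\log^4n$ | $\log(n/\epsilon)/\log\log n$ |
| Theorem 6 | 1 | random | $\delta_3\le1/24$ | $n$ | $\log(n/\epsilon)$ |
| Theorem 5 | any | random | condition (5) | $nr^4\kappa^2\log(2r\kappa)$ | $\log(n/\epsilon)$ |
| Theorem 8 | any | almost every | $\delta_{2r}<1/2$, generic | $nr$ | $t_0+\log(1/\epsilon)$ |

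*Table 1: Guarantees for ALS without sample splitting, up to constant factors and for a fixed failure probability. The time $t_0$ is finite and independent of $\epsilon$. With $n\log^4n$ samples, Theorem 6 also gives the factor $1/\log\log n$.*

The view of ALS as a perturbed power method is due to Jain, Netrapalli and Sanghavi (2013); see also Hardt and Price (2014). Auxiliary trajectories were used to study random initialization by Chen et al. (2019), who randomize signs in the measurements, and by Lee and Stöger (2023), who resample some of their entries. Our auxiliary trajectories keep the operator fixed and reflect the initial point, which is why no distributional assumption on $\mathcal A$ is needed.

The worst-case semidefinite approach goes back to Zhang et al. (2018) and Zhang, Sojoudi and Lavaei (2019). It identified $1/2$ as the threshold for spurious local minima in symmetric problems (Zhang 2021). Rectangular problems are treated by Zhang, Bi and Lavaei (2021) and McRae and Zhang (2026). We claim no novelty for the landscape statement in Lemma 7, and include its short proof for completeness.

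Lee et al. (2016) used stable manifolds to show that gradient descent avoids strict saddles. Li, Zhu and Tang (2019) extended this to alternating minimization, using either additional nondegeneracy assumptions or proximal terms. The map in (2) need not be a local diffeomorphism (for $\mathcal H=I$ it is constant almost everywhere), and it is singular where the rank drops. Our proof of Theorem 8 deals with both issues.

## 3 Local Convergence

The proofs for this section are in Appendix B. Let $\mathcal W$ be a linear space of matrices, all of rank at most $k$. The compression of $\mathcal H$ to $\mathcal W$ is a feasible point of the semidefinite program
$$
\min_{\mathbf H}\ \langle Y,\mathbf HK\rangle\quad\text{s.t.}\quad(1-\delta_k)I\preceq\mathbf H\preceq(1+\delta_k)I, \tag{3}
$$
where $Y,K\in\mathcal W$. This program resembles those used by Bi, Zhang and Lavaei (2022), and is bounded by the following standard RIP inequality. All our estimates on the operator are obtained from it by choosing $\mathcal W$.

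**Lemma 1.** *For $Y,K\in\mathcal W$, we have $\langle Y,\mathcal HK\rangle\ge\langle Y,K\rangle-\delta_k\|Y\|_F\|K\|_F$. Consequently, the orthogonal projection $\Pi_{\mathcal W}$ onto $\mathcal W$ satisfies*
$$
\|\Pi_{\mathcal W}(\mathcal H-I)K\|_F\le\delta_k\|K\|_F.
$$

Taking $K$ to be the error and $Y$ its tangent component gives a PL inequality.

**Lemma 2.** *Let $\delta=\delta_{2r}$ and $0\le s<\sqrt{1-\delta^2}$. If $\operatorname{rank}X\le r$ and $\|X-M\|_F\le s\,\sigma_r(M)$, then $X$ has rank $r$ and*
$$
\frac12\|\mathcal P_X(G(X))\|_F^2\ge\frac{(\sqrt{1-s^2}-\delta)^2}{1+\delta}f(X).
$$

After a step of ALS, the projected gradient is a feasible direction for the next step. This leads to the local result.

**Theorem 3.** *Let $\delta=\delta_{2r}$. Suppose that for some $t\ge1$,*
$$
s^2:=\frac{2f(X_t)}{(1-\delta)\sigma_r(M)^2}<1-\delta^2.
$$
*Then $f(X_{t+j})\le(1-\mu)^jf(X_t)$ for all $j\ge0$, where $\mu=(\sqrt{1-s^2}-\delta)^2/(1+\delta)^2$.*

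## 4 Global Convergence

The next task is to control ALS far from the ground truth. For an orthogonal projector $P$ of rank at most $r$, define
$$
X(P)=\operatorname*{argmin}_{X=PX}f(X),\qquad E(P)=(\mathcal H-I)(M-X(P)).
$$
Lemma 1 shows that $E(P)$ is small, and also that it depends on $P$ in a Lipschitz way. The following lemma is proved in Appendix A, and the other results of this section in Appendix C.

**Lemma 4.** *Let $\delta=\delta_{3r}\le1/4$. For all orthogonal projectors $P,P'$ of rank at most $r$, we have $X(P)=P(M+E(P))$ and*
$$
\begin{gathered}
\|M-X(P)\|_F\le2\|(I-P)M\|_F,\qquad\|E(P)\|\le2\delta\|(I-P)M\|_F,\\
\|E(P)-E(P')\|\le2\delta\|M\|_F\|P-P'\|.
\end{gathered}
$$

Let $P_t$ be the projector onto $\mathcal S_t$. By Lemma 4, $\mathcal S_t=\operatorname{col}W_t$ for the sequence
$$
W_0=U_0,\qquad W_{t+1}=(M+E(P_t))^TW_t, \tag{4}
$$
where $M$ and $E$ refer to the transposed problem when $t$ is odd.

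**Theorem 5.** *There is an absolute constant $c>0$ with the following property. Let $p\in(0,1)$, and suppose that*
$$
\gamma:=\frac{2\delta_{3r}\|M\|_F}{\sigma_r(M)}\le\frac{c\,p}{r\sqrt{\log(2r\kappa/p)}}. \tag{5}
$$
*If $U_0$ has independent standard Gaussian entries, then with probability at least $1-p$,*
$$
\|X_{t+1}-M\|_F\le\frac{160\,n_1}{p^2}\,(2\gamma)^t\,\|M\|_F\qquad\text{for all }t\ge0.
$$

The main issue is whether the error term in (4) can cancel the small component of $W_t$ along the ground truth. To exclude this, we use that replacing $W_0$ by $W_0Q$, for a reflection $Q$, replaces every $W_t$ by $W_tQ$. By Gaussian concentration, a typical initial point lies close to a second one whose trajectory has almost exactly the reflected signal components. In the reflected direction, the two error terms have opposite signs. Lemma 4 shows that they are also close to each other, so both are small. A second family of reflections shows that all directions not yet learned have comparable lengths. This keeps the argument valid when different singular directions are learned at different times.

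In rank one, a simpler comparison removes the dependence of the RIP constant on $p$.

**Theorem 6.** *Let $r=1$ and $\delta=\delta_3\le1/24$, and let $U_0$ be standard Gaussian. For every integer $T\ge1$, with probability at least $1-2\sqrt{n_1}(12\delta)^T$,*
$$
\|X_{T+j+2}-M\|_F\le2(4\delta)^j\|M\|_F\qquad\text{for all }j\ge0.
$$

For larger RIP constants, we combine Theorem 3 with the strict saddle property.

**Lemma 7.** *If $\delta_{2r}<1/2$, then at every critical point $X\ne M$ of rank $r$, the Hessian of $f$ on the rank-$r$ manifold has a negative direction.*

**Theorem 8.** *Fix $M$ and $m$. For Lebesgue-almost every operator $\mathcal A$ with $\delta=\delta_{2r}<1/2$, and for almost every $U_0$, the iterates $X_t$ converge to $M$ and*
$$
\limsup_{t\to\infty}f(X_t)^{1/t}\le\frac{4\delta}{(1+\delta)^2}<\frac89.
$$

An operator with independent $N(0,1/m)$ entries satisfies $\delta_k\le\delta$ with probability at least $1-2e^{-c\delta^2m}$ when $m\ge C\delta^{-2}kn$ (Gordon 1988; Candès and Plan 2011). Its law has a density, and $\|M\|_F\le\sqrt r\,\sigma_1(M)$. This gives the following consequence.

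**Corollary 9.** *For a Gaussian operator independent of $U_0$, each of the following holds with probability at least $1-2e^{-cn}$ over $\mathcal A$.*

1. *Theorem 5 applies if $m\ge Cp^{-2}nr^4\kappa^2\log(2r\kappa/p)$.*
2. *Theorem 6 applies if $r=1$ and $m\ge Cn$.*
3. *Theorem 8 applies if $m\ge Cnr$.*

## 5 Analytical Illustration

We show by an example that the constant in Theorem 8 is sharp. The example adapts the counterexamples of Zhang et al. (2018) and Zhang, Bi and Lavaei (2021).

**Theorem 10.** *Let $\delta\in(1/2,1)$, $1\le r<\min\{n_1,n_2\}$ and $m=n_1n_2$. There are a rank-$r$ matrix $M$ and a nonempty open set of operators with $\delta_{2r}<\delta$, for each of which ALS converges to a matrix other than $M$ from a nonempty open set of initial points.*

*Proof.* Fix $\delta'\in(1/2,\delta)$, and let $e_{ij}$ denote the matrix units. Let $\mathcal H$ act as $\left[\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right]$ on the span of $e_{11},e_{22}$, and as $(1+\delta')I$ on its orthogonal complement. Then $\mathcal A=\mathcal H^{1/2}$ has $\delta_{2r}\le\delta'$. Put
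$$
M=2\sum_{i=2}^{r+1}e_{ii},\qquad\bar X=e_{11}+2\sum_{i=3}^{r+1}e_{ii}.
$$
We have $G(\bar X)=\frac32e_{22}$, so $\bar X$ is critical.

After permuting coordinates, $\bar X=\operatorname{diag}(\Theta,0)$ with $\sigma_r(\Theta)=1$. The nearby matrices of rank $r$ are
$$
\begin{bmatrix}\Theta+K_0&K_1\\K_2&K_2(\Theta+K_0)^{-1}K_1\end{bmatrix}.
$$
The second-order term of $f$ in $(K_0,K_1,K_2)$ is at least
$$
\tfrac12\|K_0\|_F^2+\tfrac{1+\delta'}2\left(\|K_1\|_F^2+\|K_2\|_F^2\right)-\tfrac32\|K_1\|_F\|K_2\|_F,
$$
which is positive definite because $\delta'>1/2$. By the implicit function theorem, every nearby operator has a critical point near $\bar X$ with a positive definite Hessian. By Lemma 11 in Appendix A, this point attracts an open set of initial points. ∎

## 6 Conclusion

We have shown that randomly initialized ALS recovers a matrix of any rank in logarithmically many steps, under an RIP condition that does not involve the matrix size. We have also identified $1/2$ as the RIP threshold for convergence from almost every initial point when the operator is generic. It remains open whether the logarithmic bound on the number of steps holds with $O(nr)$ Gaussian measurements, uniformly in $r$ and $\kappa$.

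## Appendix A. Properties of the Least-Squares Steps

For a subspace $\mathcal S\subseteq\mathbb R^{n_1}$, let $\mathcal W(\mathcal S)$ be the space of matrices whose columns lie in $\mathcal S$. Its elements have rank at most $\dim\mathcal S$.

*Proof of Lemma 4.* Write $X=X(P)$, $E=E(P)$ and $K=M-X$, and use primes for $P'$. The optimality condition $P\mathcal HK=0$ says that $PK=-PE$. Hence $X=PM-PK=P(M+E)$.

Lemma 1 on $\mathcal W(\operatorname{col}P+\operatorname{col}M)$ gives $\|PK\|_F=\|PE\|_F\le\delta\|K\|_F$. Since $(I-P)K=(I-P)M$, the first bound follows.

If $\operatorname{rank}K_1\le2r$ and $u$ is a unit vector, then $\operatorname{col}K_1+\mathbb Ru$ has dimension at most $3r$. Lemma 1 gives $\|u^T(\mathcal H-I)K_1\|\le\delta\|K_1\|_F$. Taking $K_1=K$ and $K_1=X'-X$, we obtain
$$
\|E\|\le\delta\|K\|_F,\qquad\|E-E'\|\le\delta\|X-X'\|_F.
$$
The first of these gives the second bound. For the third, write
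$$
X-X'=(P-P')M+(P-P')E'+P(E-E').
$$
Lemma 1 on $\mathcal W(\operatorname{col}P+\operatorname{col}P'+\operatorname{col}M)$ yields
$$
\|X-X'\|_F\le\|P-P'\|\left(\|M\|_F+\delta\|K'\|_F\right)+\delta\|X-X'\|_F.
$$
As $\|K'\|_F\le2\|M\|_F$ and $\delta\le1/4$, we get $\|X-X'\|_F\le2\|M\|_F\|P-P'\|$. ∎

The next lemma is the usual block Gauss–Seidel linearization. Let $\bar X=U\bar\Theta V^T$ be a critical point of rank $r$, with $[U,U_\perp]$ and $[V,V_\perp]$ orthogonal. The map
$$
\chi(x,\Theta,y)=(U+U_\perp x)\,\Theta\,(V+V_\perp y)^T
$$
is a chart of the rank-$r$ manifold near $\bar X$, in which $x$ and $y$ are coordinates for the column and row spaces. Put $\varphi(x,y)=\min_\Theta f(\chi(x,\Theta,y))$ and write
$$
\nabla^2\varphi(0,0)=\begin{bmatrix}\Gamma_1&\Gamma_{12}\\\Gamma_{12}^T&\Gamma_2\end{bmatrix}.
$$

**Lemma 11.** *The blocks $\Gamma_1,\Gamma_2$ are positive definite. The ALS steps $x\mapsto y$ and $y\mapsto x$ are smooth near zero and map zero to zero, with differentials*
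$$
D_1=-\Gamma_2^{-1}\Gamma_{12}^T,\qquad D_2=-\Gamma_1^{-1}\Gamma_{12}.
$$
*Both $D_2D_1$ and $D_1D_2$ are diagonalizable with nonnegative eigenvalues. If the Hessian of $f\circ\chi$ at $\bar X$ is positive definite, all these eigenvalues are below $1$. If it has a negative direction, each product has an eigenvalue above $1$.*

*Proof.* The map $(\Theta,y)\mapsto\chi(0,\Theta,y)$ is a chart of $\mathcal W(\operatorname{col}U)$ near $\bar X$. On this space, $f$ is a strictly convex quadratic with minimizer $\bar X$. Thus the $(\Theta,y)$ block of the Hessian of $f\circ\chi$ is positive definite, and so is the $(x,\Theta)$ block by symmetry. The Hessian of $\varphi$ is the Schur complement of the $\Theta$ block, so $\Gamma_1,\Gamma_2\succ0$. It is positive definite, or has a negative direction, exactly when the Hessian of $f\circ\chi$ does.

The least-squares solution depends smoothly on $x$ and has rank $r$ for small $x$. Its row space satisfies $\nabla_y\varphi(x,y)=0$. Differentiating gives $D_1$, and $D_2$ is obtained in the same way.

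Let $\Xi=\Gamma_1^{-1/2}\Gamma_{12}\Gamma_2^{-1/2}$. The two products are similar to $\Xi\Xi^T$ and $\Xi^T\Xi$. The Hessian of $\varphi$ is positive definite if and only if $\|\Xi\|<1$, and has a negative direction if and only if $\|\Xi\|>1$. ∎

## Appendix B. Proofs for Section 3

*Proof of Lemma 1.* Regard $Y,K$ as vectors $\mathbf y,\mathbf k$ in $\mathcal W$. Split $(\mathbf y\mathbf k^T+\mathbf k\mathbf y^T)/2$ into its positive and negative parts, $N_+-N_-$. Their traces are $(\|\mathbf y\|\|\mathbf k\|\pm\langle\mathbf y,\mathbf k\rangle)/2$. Every $\mathbf H$ feasible for (3) satisfies
$$
\langle\mathbf H,N_+-N_-\rangle\ge(1-\delta_k)\operatorname{tr}N_+-(1+\delta_k)\operatorname{tr}N_-=\langle\mathbf y,\mathbf k\rangle-\delta_k\|\mathbf y\|\|\mathbf k\|.
$$
For the second claim, take $Y=-\Pi_{\mathcal W}(\mathcal H-I)K$. ∎

*Proof of Lemma 2.* Since $s<1$, the matrix $X$ has rank $r$. Let $K=M-X$, $Y=\mathcal P_X(K)$ and $N=K-Y$. With $M^\dagger$ the pseudoinverse,
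$$
N=(I-P_U)MM^\dagger M(I-P_V)=(I-P_U)KM^\dagger K(I-P_V).
$$
Hence $\|N\|_F\le\|K\|_F^2/\sigma_r(M)\le s\|K\|_F$, an estimate that appears in Wei et al. (2016). It follows that $\|Y\|_F\ge\sqrt{1-s^2}\|K\|_F$.

Both $Y$ and $K$ lie in $\mathcal W(\operatorname{col}X+\operatorname{col}M)$, so Lemma 1 gives
$$
\|Y\|_F\,\|\mathcal P_X(G(X))\|_F\ge\langle Y,\mathcal HK\rangle\ge\|Y\|_F^2-\delta\|Y\|_F\|K\|_F.
$$
Thus $\|\mathcal P_X(G(X))\|_F\ge(\sqrt{1-s^2}-\delta)\|K\|_F$. Finally, $f(X)\le(1+\delta)\|K\|_F^2/2$. ∎

*Proof of Theorem 3.* The loss does not increase along ALS. By the RIP, Lemma 2 therefore applies to every $X_i$ with $i\ge t$. Suppose that $i$ is odd, the other case being symmetric, and write $G=G(X_i)$. The optimality of $X_i$ gives $P_UG=0$, so $\mathcal P_{X_i}(G)=GP_V$. The matrix $X_i+GP_V/(1+\delta)$ is feasible for the next step. Therefore
$$
f(X_{i+1})\le f(X_i)-\frac{\|GP_V\|_F^2}{2(1+\delta)}\le(1-\mu)f(X_i).\qquad∎
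$$

## Appendix C. Proofs for Section 4

### C.1 The Subspace Iteration

In the proofs of Theorems 5 and 6, we rescale and rotate so that $M=\operatorname{diag}(\Sigma,0)$, where $\Sigma\in\mathbb R^{r\times r}$ is diagonal with entries in $[1,\kappa]$. This preserves the RIP constants and the law of $U_0$. We have $\gamma=2\delta_{3r}\|M\|_F\le1/12$ in both theorems. Separate the first $r$ rows by writing
$$
W_t=\begin{bmatrix}A_t\\B_t\end{bmatrix},\qquad R_t:=E(P_t)^TW_t=\begin{bmatrix}F_t\\B_{t+1}\end{bmatrix},\qquad A_{t+1}=\Sigma A_t+F_t.
$$
These matrices are semialgebraic, hence Borel, functions of $W_0$. If $W_0$ is multiplied on the right by an orthogonal matrix $Q$, so is each of them.

By Lemma 4,
$$
\|R_tx\|\le\gamma\|W_tx\|\qquad\text{for all }x\in\mathbb R^r. \tag{6}
$$
Let $W_t'$ be a second trajectory. If $W_t$ is injective, put $\rho_t=\max_{x\ne0}\|(W_t-W_t')x\|/\|W_tx\|$. Then $\|P_t-P_t'\|\le\rho_t$. This is trivial if $\rho_t\ge1$. Otherwise both projectors have rank $r$, and $\|P_t-P_t'\|=\|(I-P_t')P_t\|\le\rho_t$. Since
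$$
R_t-R_t'=E(P_t')^T(W_t-W_t')+(E(P_t)-E(P_t'))^TW_t,
$$
Lemma 4 gives
$$
\|(R_t-R_t')x\|\le2\gamma\rho_t\|W_tx\|. \tag{7}
$$

Let $a_t=\sigma_r(W_t)$. We consider two properties:
$$
\|F_tx\|\le\tfrac12\|A_tx\|\quad\text{for all }x, \tag{G$_t$}
$$
$$
\|W_tx\|\le4\max\{a_t,\|A_tx\|\}\quad\text{for all unit }x. \tag{I$_t$}
$$
The first excludes cancellation of the signal. The second says that all directions with little signal have comparable lengths. Property (G$_t$) implies
$$
\tfrac12\|A_tx\|\le\|A_{t+1}x\|\le2\kappa\|A_tx\|. \tag{8}
$$

Call the time $t$ *aligned* if $A_t$ is invertible and $2\gamma\|W_tx\|\le\|A_tx\|$ for all $x$. When $A_t$ is invertible, let $\theta_t$ be the largest principal angle between $\mathcal S_t$ and the span of the first $r$ coordinates, so that $\tan\theta_t=\|B_tA_t^{-1}\|$.

**Lemma 12.** *(a) If $t$ is aligned, then (G$_t$) holds, $\tan\theta_{t+1}\le1$, and $t+1$ is aligned.*

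*(b) If $A_t$ is invertible and (G$_t$) holds, then*
$$
\tan\theta_{t+1}\le2\gamma\tan\theta_t,\qquad\|X_{t+1}-M\|_F\le2\|M\|_F\tan\theta_t.
$$

*Proof.* (a) By (6), $\|R_tx\|\le\|A_tx\|/2$, which gives (G$_t$). By (8), $\|B_{t+1}x\|\le\|A_{t+1}x\|$, and so $\|W_{t+1}x\|\le2\|A_{t+1}x\|$.

(b) We have $\|(I-P_t)M\|_F\le\|M\|_F\sin\theta_t$ and $\|W_tx\|\le\|A_tx\|/\cos\theta_t$. Lemma 4 gives the error bound, and also $\|B_{t+1}x\|\le\gamma\tan\theta_t\|A_tx\|$. Now apply (8). ∎

### C.2 Convergence from a Gaussian Initial Point

The next lemma supplies the reflected initial points. It is proved in Appendix D.

**Lemma 13.** *Consider a Borel partition of $\mathbb R^{N\times r}$ into at most $k$ cells, and at most $J$ pairs $(Q,g)$, where $Q\in\mathbb R^{r\times r}$ is orthogonal and $g:\mathbb R^{N\times r}\to\mathbb R$ is Borel. Let $\beta\in(0,1)$ and let $B$ be standard Gaussian. With probability at least $1-2kJ\beta$, for every pair $(Q,g)$ there is a matrix $\hat B$ in the cell of $B$ such that*
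$$
g(\hat B)\le g(B),\qquad\|B-\hat BQ\|_F\le3\sqrt{\log(1/\beta)}.
$$

*Proof of Theorem 5.* We show that (G$_t$) holds for all $t$ with probability at least $1-p$. Set
$$
\ell=\log\frac{2r\kappa}{p},\qquad\alpha=\frac{p}{12\sqrt r},\qquad b=r\sqrt{\frac5p},\qquad u=\sqrt r+\sqrt{2\log\frac{10}p}.
$$

**The initial point.** Each of the following three events fails with probability at most $p/5$:
$$
\sigma_r(A_0)\ge\alpha,\qquad\|A_0\|\le b,\qquad\max_{\|x\|=1}\Big|\|B_0x\|-\sqrt{n_1-r}\Big|\le u. \tag{9}
$$
The first bound follows from $\mathbb P(\sigma_r(A_0)\le z)\le2.35\sqrt r\,z$ (Sankar, Spielman and Teng 2006). The second is Markov's inequality for $\|A_0\|_F^2$. The third holds because the maximum exceeds $\sqrt r+z$ with probability at most $2e^{-z^2/2}$ (Davidson and Szarek 2001).

On the event (9), we have $\|B_0\|\le a_0+2u$. If $a_0\ge u$, this gives (I$_0$). If $a_0<u$, then
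$$
\|W_0x\|\le(1+3u/\alpha)\|A_0x\|\le(Cr\sqrt\ell/p)\|A_0x\|,
$$
so time $0$ is aligned when the constant in (5) is small enough.

**The reflections.** For each $t\ge0$, define
$$
\alpha_t=2^{-t-1}\alpha,\qquad b_t=(2\kappa)^{t+1}b,\qquad\eta_t=\alpha_t/b_t\le1/8.
$$
Let $\mathcal N_t=-\mathcal N_t$ be an $\eta_t$-net of the unit sphere of $\mathbb R^r$ with at most $2(3/\eta_t)^r$ points. Condition on $A_0$, so that the trajectory is a function of $B_0$.

For $t\ge1$, divide $[-b_t,b_t]^{r^2t}$ into cubes of side at most $\alpha_t/r$. Partition the values of $B_0$ according to the cube that contains $(A_1,\dots,A_t)$, with one more cell for tuples outside all the cubes. For $t=0$, use a single cell. This requires at most $k_t=1+(3r/\eta_t)^{r^2t}$ cells.

For $w,v\in\mathcal N_t$, use the following pairs, in which $Q=I-2qq^T$:

- **Type 1:** $q=w$ and $g=-v^TF_tw$.
- **Type 2**, when $v^Tw\le0$: $q=(w-v)/\|w-v\|$ and $g=\|B_{t+1}v\|$. Here $Qw=v$.

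There are at most $J_t=2|\mathcal N_t|^2$ pairs. Apply Lemma 13 with $\beta_t=2^{-t}p/(10k_tJ_t)$. The failure probabilities sum to at most $2p/5$. Hence (9) and the conclusions of Lemma 13 for all $t$ hold together with probability at least $1-p$. We work on this event.

Put $L_t=3\sqrt{\log(1/\beta_t)}$. Since $\log(3r/\eta_t)\le C(t+1)\ell$,
$$
L_t^2\le C\ell(t+1)(r^2t+r)\le C\ell r(4r)^t.
$$
Thus $(16\gamma)^tL_t/\alpha\le C(32\gamma\sqrt r)^t\,r\sqrt\ell/p$. If the constant in (5) is small enough, then $32\gamma\sqrt r\le1$ and
$$
\gamma\le\frac1{64},\qquad8\gamma\left(6+\frac{(16\gamma)^tL_t}{\alpha}\right)\le\frac1{16}\quad\text{for all }t. \tag{10}
$$

**The induction.** We claim that for every $t$, property (G$_s$) holds for all $s<t$, and either $t$ is aligned or (I$_s$) holds for all $s\le t$. This has been checked for $t=0$. If $t$ is aligned, Lemma 12(a) gives the claim for $t+1$.

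Suppose therefore that the claim holds at a time $t$ that is not aligned. By Lemma 12(a), no earlier time is aligned. By (8) and (9),
$$
\sigma_r(A_s)\ge2^{-s}\alpha\ge\alpha_t,\qquad\|A_s\|\le b_t \tag{11}
$$
for $s\le t$, and also for $s=t+1$ once (G$_t$) is known. We prove (G$_t$) and (I$_{t+1}$) in four steps.

*Step 1: comparison of consecutive times.* Let $s<t$. Since $s+1$ is not aligned, some unit vector $w$ satisfies $\|A_{s+1}w\|<2\gamma\|W_{s+1}w\|$. By (6),
$$
\|W_{s+1}w\|\le2\gamma\|W_{s+1}w\|+\gamma\|W_sw\|,
$$
so $\|W_{s+1}w\|\le2\gamma\|W_sw\|$. Then (8) gives $\|A_sw\|\le8\gamma^2\|W_sw\|<\|W_sw\|/4$. Property (I$_s$) now forces $\|W_sw\|\le4a_s$, and hence $a_{s+1}\le8\gamma a_s\le a_s/2$.

Together with (8), this shows that $\|A_sx\|/a_s\le\|A_{s+1}x\|/a_{s+1}$. Using (I$_s$) again, we obtain
$$
\frac{\|W_sx\|}{a_s}\le4\max\left\{\|x\|,\frac{\|A_{s+1}x\|}{a_{s+1}}\right\}\le4\,\frac{\|W_{s+1}x\|}{a_{s+1}}. \tag{12}
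$$

*Step 2: distance to a reflected trajectory.* Take one of the pairs $(Q,g)$ for time $t$, with $Q=I-2qq^T$, and let $\hat B$ be given by Lemma 13. Let $\hat W_s$ be the trajectory that starts from the blocks $A_0,\hat B$. Then $W_s'=\hat W_sQ$ is also a trajectory. Put
$$
h_s=\|A_sq\|,\qquad\Delta_s=a_s\rho_s,
$$
where $\rho_s$ compares $W_s$ with $W'_s$ as in (7). Initially, $\Delta_0\le\|W_0-W_0'\|\le2h_0+L_t$.

For $1\le s\le t$, the tuple $(A_1,\dots,A_t)$ lies in one of the cubes by (11), and $\hat B$ is in the same cell as $B_0$. Thus $\|A_s-\hat A_s\|\le\alpha_t\le h_s$, and
$$
\|A_s-A_s'\|\le\|A_s(I-Q)\|+\|A_s-\hat A_s\|\le3h_s.
$$
For $s<t$, the bounds (7) and (12) give
$$
\|(B_{s+1}-B_{s+1}')x\|\le2\gamma\Delta_s\frac{\|W_sx\|}{a_s}\le8\gamma\Delta_s\frac{\|W_{s+1}x\|}{a_{s+1}}.
$$
Since $\|x\|\le\|W_{s+1}x\|/a_{s+1}$, it follows that $\Delta_{s+1}\le3h_{s+1}+8\gamma\Delta_s$. By (8) and (11), $h_s\le2^{t-s}h_t$ and $h_t\ge2^{-t}\alpha$. Therefore
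$$
\Delta_t\le(8\gamma)^tL_t+3h_t\sum_{j\ge0}(16\gamma)^j\le\left(6+\frac{(16\gamma)^tL_t}\alpha\right)h_t.
$$

Let $w$ be a unit vector. If $\|A_tw\|<a_t$, then $\|W_tw\|\le4a_t$ by (I$_t$), so (7) and (10) give
$$
\|(R_t-R_t')w\|\le8\gamma\Delta_t\le\tfrac1{16}\|A_tq\|. \tag{13}
$$
If instead $\|A_tw\|\ge a_t$, then (6) and (I$_t$) give directly
$$
\|R_tw\|\le4\gamma\|A_tw\|\le\tfrac1{16}\|A_tw\|. \tag{14}
$$

*Step 3: proof of (G$_t$).* We first show that $\|F_tw\|\le\|A_tw\|/16$ for all $w\in\mathcal N_t$. By (14), we may assume that $\|A_tw\|<a_t$. For $v\in\mathcal N_t$, use the pair of Type 1. It gives $v^T\hat F_tw\ge v^TF_tw$, while $F_t'w=\hat F_tQw=-\hat F_tw$. By (13),
$$
2v^TF_tw\le v^T(F_t-F_t')w\le\tfrac1{16}\|A_tw\|.
$$
Maximizing over $v\in\mathcal N_t$ proves the assertion.

It follows that $\|F_t\|\le b_t/8$. For any unit vector $x$, choose $w\in\mathcal N_t$ with $\|x-w\|\le\eta_t$. Since $\eta_tb_t=\alpha_t\le\|A_tx\|$,
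$$
\|F_tx\|\le\tfrac1{16}(\|A_tx\|+\alpha_t)+\tfrac18\alpha_t\le\tfrac14\|A_tx\|.
$$

*Step 4: proof of (I$_{t+1}$).* Write $A,B,a$ for $A_{t+1},B_{t+1},a_{t+1}$. By Step 3, $\|A_tx\|\le2\|Ax\|$ for all $x$. We first show that
$$
\|Bw\|\le\|Bv\|+\tfrac18(\|Aw\|+\|Av\|)\qquad\text{for all }w,v\in\mathcal N_t. \tag{15}
$$
If $\|A_tw\|\ge a_t$, this follows from (14). Otherwise, change the sign of $v$ if necessary and use the pair of Type 2. It gives $\|B_{t+1}'w\|=\|\hat B_{t+1}v\|\le\|Bv\|$. Since $\|w-v\|\ge1$, we have $\|A_tq\|\le\|A_tw\|+\|A_tv\|$, and (13) proves (15).

Let $y$ be a unit vector with $\|W_{t+1}y\|=a$, and choose $v\in\mathcal N_t$ within distance $\eta_t$ of $y$. By (11), $\eta_t\|A\|\le\alpha_t\le a$. Hence $\|Av\|\le2a$ and $\|Bv\|\le a+\eta_t\|B\|$. Approximating an arbitrary unit vector $x$ by $w\in\mathcal N_t$ in (15), we find
$$
\|Bx\|\le\tfrac{11}8a+\tfrac18\|Ax\|+2\eta_t\|B\|.
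$$
Maximizing over $x$ and using $\eta_t\le1/8$ gives $\|B\|\le2a+b_t/4$, and so $2\eta_t\|B\|\le a$. Therefore
$$
\|W_{t+1}x\|\le\|Ax\|+\|Bx\|\le\tfrac98\|Ax\|+\tfrac{19}8a\le4\max\{a,\|Ax\|\}.
$$
This completes the induction.

**The rate.** Every $A_t$ is invertible and every (G$_t$) holds. By (9), $\tan\theta_0\le(\sqrt{n_1}+u)/\alpha\le80n_1/p^2$. The theorem now follows from Lemma 12(b). ∎

*Proof of Theorem 6.* Here $\gamma=2\delta$, $\Sigma=1$, and $A_t$ is a scalar. By (7), or by (6) if $W_t=0$, any two trajectories satisfy $\|R_t-R_t'\|\le2\gamma\|W_t-W_t'\|$. If $\|B_t-B_t'\|\le|A_t-A_t'|$, this bound is at most $|A_t-A_t'|/2$, and hence
$$
\|B_{t+1}-B_{t+1}'\|\le\tfrac12|A_t-A_t'|\le|A_{t+1}-A_{t+1}'|.
$$
By induction, two trajectories with the same $B_0$ satisfy $|A_T-A_T'|\ge2^{-T}|A_0-A_0'|$.

If $T$ is not aligned, then no earlier time is, and $|A_t|\le2\gamma\|W_t\|$ for $t\le T$. This gives $\|W_{t+1}\|\le3\gamma\|W_t\|$ and $\|W_0\|\le2\|B_0\|$, so $|A_T|\le2(3\gamma)^T\|B_0\|$.

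For fixed $B_0$, the values of $A_0$ for which $T$ is not aligned therefore lie in an interval of length $4(6\gamma)^T\|B_0\|$. The Gaussian density is below $1/2$ and $\mathbb E\|B_0\|\le\sqrt{n_1}$. Thus $T$ is aligned with probability at least $1-2\sqrt{n_1}(12\delta)^T$. In that case, Lemma 12 gives $\tan\theta_{T+1+j}\le(2\gamma)^j$ and the stated error bound. ∎

### C.3 Convergence up to the Constant $1/2$

*Proof of Lemma 7.* Write $\delta=\delta_{2r}$, $G=G(X)$ and $\sigma=\sigma_r(X)$. We claim that $\|G\|>(1+\delta)\sigma$. Suppose otherwise, and rescale so that $\sigma=1$.

Decompose $K=M-X$ as $Y+N$, with $Y=\mathcal P_X(K)$. The matrix $N=(I-P_U)M(I-P_V)$ has rank at most $r$. Let $\nu_1,\dots,\nu_r$ be its leading singular values. Let $\hat G$ be the projection of $G$ onto $\mathcal W(\operatorname{col}X+\operatorname{col}M)$. Then $\mathcal P_X(\hat G)=0$ and $\|\hat G\|\le1+\delta$. Lemma 1 and Mirsky's inequality for singular values give
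$$
\delta^2\Big(\|Y\|_F^2+\sum_i\nu_i^2\Big)\ge\|K-\hat G\|_F^2\ge\|Y\|_F^2+\sum_i(\nu_i-1-\delta)_+^2. \tag{16}
$$
The nonzero singular values of $X+N$ are those of $X$ together with those of $N$. Since $M=X+N+Y$ has rank $r$, the Eckart–Young theorem gives $\|Y\|_F^2\ge\sum_i\min\{\nu_i,1\}^2$. Hence $\sum_i\psi(\nu_i)\le0$, where
$$
\psi(\nu)=(1-\delta^2)\min\{\nu,1\}^2+(\nu-1-\delta)_+^2-\delta^2\nu^2.
$$
For $0<\nu\le1$, we have $\psi(\nu)=(1-2\delta^2)\nu^2>0$. On $[1,\infty)$, the minimum of $\psi$ is attained at $\nu=1/(1-\delta)$ and equals $(1+\delta)(1-2\delta)/(1-\delta)>0$. Thus $N=0$, and (16) gives $Y=0$. This contradicts $X\ne M$ and proves the claim.

Let $(u,v)$ be singular vectors of $X$ for $\sigma$, and let $(u',v')$ be leading singular vectors of $G$. The latter are orthogonal to $\operatorname{col}X$ and $\operatorname{row}X$, respectively. The curve
$$
X(z)=X+z(u'v^T+uv'^T)+\frac{z^2}{\sigma}u'v'^T
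$$
has rank $r$, and $f(X(z))\le f(X)+z^2(1+\delta-\|G\|/\sigma)+O(|z|^3)$. The coefficient of $z^2$ is negative by the claim. ∎

Call $X$ a *spurious limit* if $f(X)>0$ and there are orthogonal projectors $P,P'$ of rank $r$ such that
$$
X=PXP',\qquad PG(X)=0,\qquad G(X)P'=0.
$$
Let $\mathcal T$ be the set of even times if $n_1\le n_2$, and the set of odd times otherwise. For $t\in\mathcal T$, the subspace $\mathcal S_t$ lies in $\mathbb R^{\min\{n_1,n_2\}}$. Denote the Grassmannian of $r$-dimensional subspaces of this space by $\mathbb G$. The following lemma is proved in Appendix D.

**Lemma 14.** *Fix $M$ and $m$. Almost every operator with $\delta_{2r}<1$ has the following properties.*

*(a) Every spurious limit has rank $r$ and is isolated among the spurious limits.*

*(b) For almost every $U_0$, all $X_t$ have rank $r$. Moreover, for every null set $\mathcal Z\subseteq\mathbb G$ and every $t\in\mathcal T$, the set $\{U_0:\mathcal S_t\in\mathcal Z\}$ is null.*

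*Proof of Theorem 8.* Take an operator as in Lemma 14 with $\delta<1/2$, and an initial point for which all $X_t$ have rank $r$. If $f(X_t)\to0$, then $X_t\to M$. Applying Theorem 3 at later and later times, so that $s\to0$, gives the stated rate. It remains to show that $\lim f(X_t)>0$ only for a null set of initial points.

Suppose that the limit is positive. The sequence $X_t$ is bounded by the RIP. Since $X_t$ is feasible for the least-squares problem that defines $X_{t+1}$,
$$
f(X_t)-f(X_{t+1})=\tfrac12\|\mathcal A(X_t-X_{t+1})\|^2\ge\tfrac{1-\delta}2\|X_t-X_{t+1}\|_F^2.
$$
Thus $X_{t+1}-X_t\to0$, and the set of accumulation points is connected. Every accumulation point is a limit along odd times, at which
$$
X_t=P_{t-1}X_tP_t,\qquad P_{t-1}G(X_t)=0,\qquad G(X_{t+1})P_t=0.
$$
Passing to a subsequence along which the projectors converge, we see that it is a spurious limit. By Lemma 14(a), the whole sequence converges to a critical point $\bar X\ne M$ of rank $r$, and there are only countably many possibilities for $\bar X$.

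Fix one of them. Let $\Phi$ be the map $\mathcal S_t\mapsto\mathcal S_{t+2}$ near the corresponding fixed point in $\mathbb G$. By Lemmas 7 and 11, there are local coordinates $(\xi,\zeta)$ in which its differential is diagonal. The entries acting on $\xi$ are at least some $\lambda>1$, those acting on $\zeta$ lie in $[0,1]$, and $\xi$ has positive dimension. Use the norm $\max\{\|\xi\|,\|\zeta\|\}$, and choose a closed ball on which the nonlinear part of $\Phi$ has Lipschitz constant $\omega<(\lambda-1)/2$.

Consider two orbits that remain in this ball and start with the same $\zeta$. The inequality $\|\zeta-\zeta'\|\le\|\xi-\xi'\|$ is preserved by $\Phi$, and $\|\xi-\xi'\|$ grows by a factor of at least $\lambda-\omega>1$ at each step. Hence the two orbits coincide. By Fubini's theorem, the closed set $\mathcal Z$ of points whose orbits remain in the ball is null.

If $X_t\to\bar X$, then $\mathcal S_t\in\mathcal Z$ for some $t\in\mathcal T$. Lemma 14(b) and a countable union over $t$ and $\bar X$ finish the proof. ∎

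## Appendix D. Reflected Initial Points and Generic Operators

*Proof of Lemma 13.* Let $\mathbb P$ be the standard Gaussian measure. Fix a cell $\mathcal C$ and a pair $(Q,g)$. It suffices to show that the conclusion for this pair holds on $\mathcal C$ outside a set of measure $2\beta$. This is trivial if $\mathbb P(\mathcal C)\le\beta$. Otherwise, let
$$
z_0=\inf\{z:\mathbb P(\mathcal C\cap\{g\le z\})\ge\beta\},\qquad\mathcal D=\mathcal C\cap\{g\le z_0\}.
$$
Then $\mathbb P(\mathcal D)\ge\beta$ and $\mathbb P(\mathcal C\cap\{g<z_0\})\le\beta$. By rotation invariance, $\mathbb P(\mathcal DQ)\ge\beta$.

The Frobenius distance $d(B)$ from $B$ to $\mathcal DQ$ is $1$-Lipschitz. By Gaussian concentration, each of the events $d\le\mathbb Ed-z$ and $d\ge\mathbb Ed+z$ has probability at most $e^{-z^2/2}$. Since $d$ vanishes on a set of measure at least $\beta$, the first bound gives $\mathbb Ed\le\sqrt{2\log(1/\beta)}$. The second then gives $d(B)<3\sqrt{\log(1/\beta)}$ outside a set of measure $\beta$.

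If $B\in\mathcal C$ satisfies this inequality and $g(B)\ge z_0$, then some $\hat B\in\mathcal D$ has the required properties. ∎

*Proof of Lemma 14.* Let $d=r(n_1+n_2-r)$. For orthogonal projectors $P,P'$ of rank $r$, the space
$$
\mathcal L(P,P')=\{PY+Y'P':Y,Y'\in\mathbb R^{n_1\times n_2}\}
$$
has dimension $d$ and consists of matrices of rank at most $2r$. Hence $\delta_{2r}<1$ forces $m\ge d$, which we may assume.

(a) For $0\le k\le r$, the triples $(X,P,P')$ with $X=PXP'$ and $\operatorname{rank}X=k$ form a manifold of dimension $d-(r-k)^2$. Cover it by countably many charts on which $\mathcal L(P,P')$ has a smooth basis $Y_1,\dots,Y_d$. With $K=M-X$, the spurious limits of rank $k$ correspond to the zeros of
$$
\Psi(\mathcal A;X,P,P')=\big(\langle\mathcal A(Y_j),\mathcal A(K)\rangle\big)_{j=1}^d
$$
in the open set where $\mathcal A(K)\ne0$.

At such a zero, $K\notin\mathcal L(P,P')$, since otherwise $\|\mathcal A(K)\|^2=0$. We can therefore vary $\mathcal A$ so that $\mathcal A(K)$ stays fixed while each $\mathcal A(Y_j)$ changes by an arbitrary multiple of $\mathcal A(K)$. Thus $0$ is a regular value of $\Psi$.

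By the parametric transversality theorem, $0$ is then a regular value of $\Psi(\mathcal A;\cdot)$ for almost every $\mathcal A$. For $k<r$, the domain has dimension less than $d$, so there are no zeros. For $k=r$, the domain is the rank-$r$ manifold, of dimension $d$, so the zeros are isolated.

(b) Apply Lemma 11 at $\bar X=M$. Let $D$ be $D_2D_1$ if $n_1\le n_2$, and $D_1D_2$ otherwise. The Hessian of $f\circ\chi$ at $M$ is the form $\|\mathcal A(\cdot)\|^2$ on the tangent space, so $\det D$ is a rational function of $\mathcal A$.

Since $m\ge d$, every positive definite form on the tangent space arises from some operator. Choose one in which $\Theta$ is not coupled to $(x,y)$, the blocks $\Gamma_1,\Gamma_2$ are identities, and $\Gamma_{12}$ has full rank and norm $1/2$. For this form, $\det D\ne0$. Hence $D$ is invertible for almost every $\mathcal A$.

Fix such an operator with $\delta_{2r}<1$, and let $\bar U$ be a basis of $\operatorname{col}M$. From $U_0=\bar U$, all factors in (2) have full rank. While the factors have full rank, each step solves a nonsingular linear system. By induction, the factor at time $t$ is a rational function of $U_0$ that is defined and has full rank outside a proper algebraic set. This proves the first assertion.

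For $t\in\mathcal T$, the differential of $\mathcal S_0\mapsto\mathcal S_t$ at $\operatorname{col}M$ is $D^{t/2}$ if $n_1\le n_2$, and $D^{(t-1)/2}D_1$ otherwise. It is surjective in both cases, because $D$ is invertible. The rational map $U_0\mapsto\mathcal S_t$ is therefore a submersion outside a proper algebraic set. Preimages of null sets under a submersion are null, which proves the second assertion. ∎
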